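\documentclass[12pt,leqno,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbf}{\boldsymbol f}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bmm}{\boldsymbol m}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bE}{\boldsymbol E}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\bK}{\boldsymbol K}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\cB}{\mathscr B}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\cP}{\mathscr P}
\newcommand{\Cc}{C^\infty_{\rm c}}
\newcommand{\Cdiv}{C^\infty_{\rm c,div}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\intl}{\int\limits}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\epf}{\hfill\rule{0.2cm}{0.2cm}\par\medskip}

\numberwithin{equation}{section}
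\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On the construction of the local pressure without the Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local energy estimates for incompressible fluids require a pressure, which the weak
formulation does not supply. A theorem of J.\,Wolf closes this gap: if
$\partial_t\bu+\bF$ annihilates the solenoidal test fields, then on every $C^1$
subdomain it equals $-\partial_t\nabla p_h-\nabla p_0$, where $p_h$ is controlled by
$\bu$, $p_0$ is controlled by $\bF$, and $p_h$ is harmonic if $\bu$ is solenoidal.
The proof rests on the $L^q$ theory of the Stokes system. We give a short proof in
which no elliptic boundary value problem is solved. It produces the pressures by an
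explicit formula and works on Lipschitz subdomains for all $1<q<+\infty$. We also
recover the representation for the particular pressures chosen by Wolf.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G\subset\R^n$ $(n\ge2)$ be a domain, and let $1<q<+\infty$. We call a continuous
linear map $P:W^{-1,q}(G)^n\to L^q_\loc(G)$ a {\it pressure operator} if
\begin{align}
\nabla P\bbf&=\bbf &&\text{whenever $\bbf$ annihilates all solenoidal }
\bpsi\in\Cc(G)^n,\label{P1}\\
\Delta P\bbf&=\nabla\cdot\bbf &&\text{for all }\bbf\in W^{-1,q}(G)^n.\label{P2}
\end{align}
Operators of this kind are needed in the local theory of the Navier-Stokes equations.
The partial regularity results of V.\,Scheffer \cite{Sch} and of L.\,Caffarelli,
R.\,Kohn and L.\,Nirenberg \cite{CKN} start from an energy inequality which contains
the pressure. The pressure of a distributional solution, however, need not be a
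function, as J.\,Serrin's example shows (cf.\ \cite{Ser}).

\medskip
{\bf Example}. If $\phi$ is harmonic and $\eta$ is bounded and measurable, then
$\bu(x,t)=\eta(t)\nabla\phi(x)$ solves the Navier-Stokes equations with the pressure
$-\eta'\phi-\frac12\eta^2|\nabla\phi|^2$.

\medskip
Here the singular term is the time derivative of a harmonic function. J.\,Wolf proved
that this reflects the general situation. His first proof \cite[Theorem\,2.6]{W07}
(see also \cite[Appendix\,A]{AB}) combines Bogovski\u{\i}'s theorem with the $L^q$ theory of
the biharmonic Dirichlet problem in $C^2$ domains. In \cite{W17} he treated $C^1$
domains and velocities which are merely integrable, taking for $P$ the pressure of the
stationary Stokes system. That construction depends on the theorem of G.\,P.\,Galdi,
C.\,G.\,Simader and H.\,Sohr \cite{GSS}. Two related constructions should be mentioned.
The transpose of a Bogovski\u{\i} operator splits the pressure in Lipschitz domains, even in
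moving ones (O.\,Saari and S.\,Schwarzacher \cite{SS}), but it does not in general satisfy
\eqref{P2}, which is the source of harmonicity. Cut-off Newtonian potentials separate
a harmonic part from the velocity in \cite{CLM,Kw}, with estimates on a smaller domain.

Our aim is to prove the main result of \cite{W17} by simpler means. Suppose that
$\partial_t\bu+\bF$ annihilates the solenoidal test fields in $\Omega\times\,]a,b[$.
For every Lipschitz domain $G\Subset\Omega$ we obtain
\[
\partial_t\bu+\bF=-\partial_t\nabla p_h-\nabla p_0\quad\text{in}\quad G\times\,]a,b[,
\]
where $p_h(t)$ and $p_0(t)$ are linear in $\bu(t)|_G$ and $\bF(t)|_G$, respectively,
and obey the natural estimates on $G$ itself. If $\nabla\cdot\bu=0$, then $p_h(t)$ is
harmonic (Theorem\,\ref{main}).

The point of the proof is that \eqref{P1} and \eqref{P2} can be achieved separately.
If $L$ satisfies \eqref{P1} and $N$ satisfies \eqref{P2}, then
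\begin{equation}\label{formula}
P\bbf=L\bbf+N(\bbf-\nabla L\bbf)
\end{equation}
satisfies both. For $L$ we take an average of line integrals, and for $N$ a Newtonian
potential combined with a reflection. Since $N$ acts only on the defect
$\bbf-\nabla L\bbf$, which is zero for gradients, it need not satisfy any boundary
condition. Apart from elementary facts on distributions and Sobolev spaces, the proof
uses only two classical estimates on $\R^n$.

The ingredients are not new. Lemma\,\ref{lemB} is Bogovski\u{\i}'s theorem \cite{Bo}, with the
negative order bound of \cite{GHH}. We prove it in full, by averaging over curves. This
idea goes back to the cone formulas of Sobolev and Calder\'on, and is developed in
\cite{OT,IMOT}. Lemma\,\ref{lemS} uses the usual reflection for extending Sobolev
functions, and the plan of correcting a potential by a Poisson equation is already present in
\cite{W07}. What we have not found in the literature is the use of
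\eqref{formula} to dispense with the boundary value problem.

The sections are arranged as follows. Section\,2 fixes the notation and states the two
estimates. In Section\,3 we construct the transposes of $-L$ and $-N$, and in Section\,4 we
combine them. Section\,5 contains the main theorem. The representation is proved there
for an arbitrary pressure operator, so that in Section\,6 we can deduce
\cite[Theorems\,6.1 and 6.3]{W17} with their original choice of
pressures.\footnote{Statement numbers refer to the arXiv version of \cite{W17}.}
The Stokes theory enters only in that last section, where it is needed to define
Wolf's operator.

\section{Notation and function spaces}

By $W^{-1,q}(G)$ we mean the dual of $W^{1,q'}_0(G)$, $q'=q/(q-1)$, viewed as a space of
distributions. For bounded $G$ the norm of $W_0^{1,q'}(G)$ is the $L^{q'}$ norm of the
gradient, and $L^q_0(G)$ consists of the $L^q$ functions with mean value zero. The space
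of solenoidal fields in $\Cc(G)^n$ is denoted by $\Cdiv(G)^n$, and its closure in
$W^{1,q}_0(G)^n$ by $W^{1,q}_{0,\rm div}(G)^n$. Test functions are extended by zero.

Throughout, $-\infty<a<b<+\infty$. We write $L^1(a,b;X)$ for the Bochner space and
$C_w([a,b];X)$ for the weakly continuous functions. If $X$ carries the subscript ``loc'',
the condition is imposed on each relatively compact open subset.

A domain (open, connected set) is {\it Lipschitz} if near each boundary point it
coincides, in suitable Cartesian coordinates $x=(x',x_n)$, with $\{x_n>h(x')\}$ for some
Lipschitz function $h:\R^{n-1}\to\R$. This includes the $C^1$ domains.

We use the following two facts, valid for $1<r<+\infty$.
\begin{itemize}
\item[(M)] (Mikhlin; \cite[Chap.\,IV, Theorem\,3]{St}) If $m\in C^\infty(\R^n)$ and
$|D^\alpha m(\xi)|\le c_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$, then the Fourier
multiplier with symbol $m$ is bounded on $L^r(\R^n)$.
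\item[(CZ)] (Calder\'on-Zygmund; \cite[Lemma\,7.12, Theorem\,9.9]{GT}) If $\Gamma$ is the
standard fundamental solution of $\Delta$ and $D$ is a ball, then
$\|\nabla\Gamma*g\|_{W^{1,r}(D)}\le c\|g\|_{L^r(D)}$ for all $g\in\Cc(D)$.
\end{itemize}

\section{Two operators of order $-1$}

In this section and the next, $G$ is a bounded Lipschitz domain. We construct two linear
maps $\cT$ which send $\Cc(G)$ into every $W_0^{1,r}(G)^n$, $1<r<+\infty$, and satisfy
\begin{equation}\label{order}
\|\cT g\|_{W^{1,r}(G)}+\sum_{i=1}^n\|\cT\partial_ig\|_{L^r(G)}\le c(r,G)\|g\|_{L^r(G)}
\quad\forall\,g\in\Cc(G).
\end{equation}

\begin{lem}[{\bf Bogovski\u{\i}}]\label{lemB}
There is a linear map $\cB:\Cc(G)\to\Cc(G)^n$ satisfying \eqref{order} such that
$\nabla\cdot\cB g=g$ whenever $\int_Gg\,dx=0$.
\end{lem}

\pf 1. Fix $x_0\in G$. To each $\bar x\in\overline G$ we attach a vector $z$, a smooth
curve $\gamma:[0,1]\to G$ from $\bar x+z$ to $x_0$, and a number $\varepsilon>0$ such that
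$\operatorname{dist}(\gamma,\partial G)>2\varepsilon$ and
\begin{equation}\label{cone}
x+ty\in G\quad\forall\,x\in G\cap B_\varepsilon(\bar x),\ y\in B_\varepsilon(z),\ t\in[0,1].
\end{equation}
For $\bar x\in G$ take $z=0$. For $\bar x\in\partial G$ take a small positive multiple
of $e_n$ in the graph coordinates. Then choose $\gamma$, and finally $\varepsilon$ small. At a
boundary point, \eqref{cone} holds because $y_n>\operatorname{Lip}(h)|y'|$ on $B_\varepsilon(z)$.

Finitely many of these balls $B_{\varepsilon_j}(x_j)$, with data $z_j,\gamma_j$, cover
$\overline G$. Choose $\chi_j\in\Cc(B_{\varepsilon_j}(x_j))$ with $\sum_j\chi_j=1$ on
$\overline G$, and $\rho\in\Cc(\R^n)$ with integral $1$ and support in
$\{|x|<\min_j\varepsilon_j\}$.

2. The curve $\gamma_{j,y}(t)=\gamma_j(t)+(1-t)(y-x_j)$ runs from $y+z_j$ to $x_0$. Put
\begin{align*}
\bK_jg(x)&=\intl_0^1\intl_{\R^n}y\,\rho(y-z_j)\,g(x-ty)\,dy\,dt,\\
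\bV_j(x,y)&=\chi_j(y)\intl_0^1\rho(x-\gamma_{j,y}(t))\,\gamma_{j,y}'(t)\,dt,\\
\cB g&=\sum_j\Big(\bK_j(\chi_jg)+\intl_G\bV_j(\cdot,y)g(y)\,dy\Big).
\end{align*}
By \eqref{cone}, $\bK_j(\chi_jg)\in\Cc(G)^n$. Moreover $\bV_j\in\Cc(G\times\R^n)^n$, since
it vanishes unless $x$ lies within $2\varepsilon_j$ of $\gamma_j$. Thus $\cB g\in\Cc(G)^n$.
In both $\bK_jg$ and $\bV_j$ the $x$-divergence of the integrand is a derivative with
respect to $t$, so that
\begin{align*}
\nabla\cdot\bK_jg(x)&=g(x)-\intl_{\R^n}\rho(x-y-z_j)g(y)\,dy,\\
\nabla_x\cdot\bV_j(x,y)&=\chi_j(y)\big(\rho(x-y-z_j)-\rho(x-x_0)\big).
\end{align*}
Summing over $j$ gives $\nabla\cdot\cB g=g-\rho(\cdot-x_0)\int_Gg\,dy$.

3. The terms with the smooth kernels $\bV_j$ satisfy \eqref{order}; for $\partial_ig$,
integrate by parts in $y$. The operator $\bK_j$ has the symbol
$\bmm(\xi)=\int_0^1\widehat{\bk}(t\xi)\,dt$, where $\bk(y)=y\rho(y-z_j)$. As
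$\widehat{\bk}$ is a Schwartz function,
\[
|D^\alpha\bmm(\xi)|\le c_\alpha\intl_0^1\frac{t^{|\alpha|}\,dt}{(1+t|\xi|)^{|\alpha|+2}}
\le c_\alpha'(1+|\xi|)^{-|\alpha|-1}.
\]
By (M), $\bK_j$ and $\partial_i\bK_j$ are bounded on $L^r(\R^n)$. Together with
$\bK_j(\chi_j\partial_ig)=\partial_i\bK_j(\chi_jg)-\bK_j(g\,\partial_i\chi_j)$ this
proves \eqref{order}. \epf

\begin{lem}\label{lemS}
There is a linear map $\cS$ satisfying \eqref{order} such that
$\cS\Delta\phi=\nabla\phi$ for all $\phi\in\Cc(G)$.
\end{lem}

\pf In graph coordinates, $\sigma(x',x_n)=(x',2h(x')-x_n)$ is a volume preserving
Lipschitz involution of $\R^n$. Hence we can cover $\partial G$ by finitely many small
balls $U_k$ with such reflections $\sigma_k$, where $\sigma_k$ fixes each point of
$U_k\cap\partial G$ and maps $U_k\cap G$ into $\R^n\setminus G$. Choose
$\theta_k\in\Cc(U_k)$ with $\sum_k\theta_k=1$ on $\partial G$, and define on $\overline G$
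\[
\cS g=\bw-\sum_k\theta_k\,(\bw\circ\sigma_k),\quad\text{where}\quad\bw=\nabla\Gamma*g.
\]
This field is Lipschitz and vanishes on $\partial G$, so it belongs to every
$W_0^{1,r}(G)^n$. Let $D$ be a ball containing $G$ and all $\sigma_k(U_k)$. Replacing $g$
by $\partial_ig$ replaces $\bw$ by $\partial_i\bw$. Therefore the left-hand side of
\eqref{order} is at most $c\|\bw\|_{W^{1,r}(D)}$, and (CZ) applies. If $g=\Delta\phi$,
then $\bw=\nabla\phi$ vanishes outside $G$, so that the sum over $k$ vanishes in $G$. \epf

\section{A pressure operator for Lipschitz domains}

\begin{thm}\label{thmP}
For every bounded Lipschitz domain $G$ there is a linear map $P_G$, independent of $q$,
which for each $1<q<+\infty$ is a pressure operator $W^{-1,q}(G)^n\to L^q_0(G)$ and satisfies
\begin{equation}\label{bounds}
\|P_G\bbf\|_{L^q(G)}\le c\|\bbf\|_{W^{-1,q}(G)},\qquad
\|P_G\bbf\|_{W^{1,q}(G)}\le c\|\bbf\|_{L^q(G)}
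\end{equation}
with $c=c(q,G)$, the second estimate holding for $\bbf\in L^q(G)^n$.
\end{thm}

\pf 1. For $\bbf\in W^{-1,q}(G)^n$ define $L\bbf$ and $N\bbf$ by
\[
\langle L\bbf,g\rangle=-\langle\bbf,\cB g\rangle,\qquad
\langle N\bbf,g\rangle=-\langle\bbf,\cS g\rangle,\qquad g\in\Cc(G).
\]
These definitions do not involve $q$. From \eqref{order} with $r=q'$ we get
\[
|\langle L\bbf,g\rangle|\le c\|\bbf\|_{W^{-1,q}}\|g\|_{L^{q'}},\qquad
|\langle L\bbf,\partial_ig\rangle|\le c\|\bbf\|_{L^q}\|g\|_{L^{q'}},
\]
and likewise for $N$. So $L$ and $N$ obey both estimates in \eqref{bounds}.

2. Let $\bbf$ annihilate $\Cdiv(G)^n$, and let $\bpsi\in\Cc(G)^n$. By Lemma\,\ref{lemB},
$\bpsi-\cB(\nabla\cdot\bpsi)\in\Cdiv(G)^n$. Hence
\[
\langle\bbf,\bpsi\rangle=\langle\bbf,\cB(\nabla\cdot\bpsi)\rangle
=-\langle L\bbf,\nabla\cdot\bpsi\rangle,
\]
which is \eqref{P1} for $L$. For arbitrary $\bbf$, Lemma\,\ref{lemS} gives
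$\langle N\bbf,\Delta\phi\rangle=-\langle\bbf,\nabla\phi\rangle$ for all
$\phi\in\Cc(G)$, which is \eqref{P2} for $N$.

3. Let $P_G\bbf$ be $L\bbf+N(\bbf-\nabla L\bbf)$ minus its mean value over $G$. By step\,1,
$\nabla L$ is bounded on $W^{-1,q}(G)^n$ and on $L^q(G)^n$, and \eqref{bounds} follows.
If $\bbf$ annihilates $\Cdiv(G)^n$, the argument of $N$ is zero, and
$\nabla P_G\bbf=\nabla L\bbf=\bbf$. Finally, for every $\bbf$,
\[
\Delta P_G\bbf=\Delta L\bbf+\nabla\cdot(\bbf-\nabla L\bbf)=\nabla\cdot\bbf.
\]
\epf

\section{The pressure of time dependent distributions}

We first show that \eqref{P1} and \eqref{P2} are all that the representation requires.

\begin{thm}\label{thmT}
Let $G\subset\R^n$ be any domain, let $1<q<+\infty$, and let $P$ be a pressure operator on
$W^{-1,q}(G)^n$. Let $\bu,\bF\in L^1(a,b;W^{-1,q}(G)^n)$ satisfy
\begin{equation}\label{hyp}
\intl_a^b\big(\langle\bF(t),\bpsi\rangle\eta(t)-\langle\bu(t),\bpsi\rangle\eta'(t)\big)\,dt=0
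\end{equation}
for all $\bpsi\in\Cdiv(G)^n$ and $\eta\in\Cc(]a,b[)$. Put $p_h(t)=-P\bu(t)$ and
$p_0(t)=-P\bF(t)$.

1. We have $p_h,p_0\in L^1(a,b;L^q_\loc(G))$, and for all $\bphi\in\Cc(G\times\,]a,b[)^n$
\begin{equation}\label{rep}
\intl_a^b\big(\langle\bF,\bphi\rangle-\langle\bu,\partial_t\bphi\rangle\big)\,dt
=\intl_a^b\intl_G\big(-p_h\,\partial_t\nabla\cdot\bphi+p_0\,\nabla\cdot\bphi\big)\,dx\,dt.
\end{equation}

2. If $\nabla\cdot\bu=0$, then $p_h(t)$ is harmonic for a.\,e.\ $t$. If also
$\bu\in C_w([a,b];W^{-1,q}(G)^n)$, then $p_h$ is continuous in $G\times[a,b]$.
\end{thm}

\pf 1. The integrability follows from the continuity of $P$. Fix $\eta\in\Cc(]a,b[)$. By
\eqref{hyp}, the Bochner integral $\bbf=\int_a^b(\bF\eta-\bu\eta')\,dt$ annihilates
$\Cdiv(G)^n$. Since $P$ commutes with the integral, \eqref{P1} yields
\[
\bbf=\nabla P\bbf=\nabla\intl_a^b(p_h\eta'-p_0\eta)\,dt.
\]
This is \eqref{rep} for $\bphi(x,t)=\eta(t)\bpsi(x)$ with arbitrary $\bpsi\in\Cc(G)^n$.
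Both sides of \eqref{rep} are distributions, and such products span a dense subspace of
the test fields. Hence \eqref{rep} holds in general.

2. By \eqref{P2}, $\Delta p_h(t)=-\nabla\cdot\bu(t)=0$ for a.\,e.\ $t$, and Weyl's lemma
applies. If $\bu$ is weakly continuous, this holds for every $t\in[a,b]$. Let
$B=B_{2\delta}(\bar x)\Subset G$, and let $\omega\in\Cc(B_\delta(0))$ be radial with
integral $1$. The mean value property gives
\[
p_h(x,t)=\intl_Bp_h(y,t)\,\omega(x-y)\,dy,\qquad x\in B_\delta(\bar x),\ t\in[a,b].
\]
The map $t\mapsto p_h(t)$ is weakly continuous, hence bounded, in $L^q(B)$. The map
$x\mapsto\omega(x-\cdot)$ is norm continuous in $L^{q'}(B)$. Therefore their pairing is
continuous in $(x,t)$. \epf

We now arrive at the main result.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be open and $1<q<+\infty$. Let
$\bu\in L^1(a,b;L^1_\loc(\Omega)^n)$ and $\bF\in L^1(a,b;W^{-1,q}_\loc(\Omega)^n)$ satisfy
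\eqref{hyp} for all $\bpsi\in\Cdiv(\Omega)^n$ and $\eta\in\Cc(]a,b[)$. For a Lipschitz domain
$G\Subset\Omega$ put
\[
p_h(t)=-P_G(\bu(t)|_G),\qquad p_0(t)=-P_G(\bF(t)|_G).
\]
Then the following statements hold, with constants depending only on $G$ and the exponents.

1. The identity \eqref{rep} is valid for all $\bphi\in\Cc(G\times\,]a,b[)^n$. For
$1<s<\frac n{n-1}$ and a.\,e.\ $t$,
\[
\|p_h(t)\|_{L^s(G)}\le c\|\bu(t)\|_{L^1(G)},\qquad
\|p_0(t)\|_{L^q(G)}\le c\|\bF(t)\|_{W^{-1,q}(G)}.
\]

2. If $\bu\in L^1(a,b;L^r_\loc(\Omega)^n)$ with $1<r<+\infty$, then
$p_h\in L^1(a,b;W^{1,r}(G))$ and
$\|p_h(t)\|_{W^{1,r}(G)}\le c\|\bu(t)\|_{L^r(G)}$ for a.\,e.\ $t$.

3. If $\bF=\bF_1+\dots+\bF_m$ with $\bF_i\in L^1(a,b;W^{-1,q_i}_\loc(\Omega)^n)$,
$1<q_i<+\infty$, then $p_0$ is the sum of the functions $p_0^i(t)=-P_G(\bF_i(t)|_G)$, and
$\|p_0^i(t)\|_{L^{q_i}(G)}\le c\|\bF_i(t)\|_{W^{-1,q_i}(G)}$ for a.\,e.\ $t$.

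4. If $\nabla\cdot\bu=0$, then $p_h(t)$ is harmonic for a.\,e.\ $t$. If also
$\bu\in C_w([a,b];L^1_\loc(\Omega)^n)$, then $p_h$ is continuous in $G\times[a,b]$.
\end{thm}

\pf For $1<s<\frac n{n-1}$ we have $s'>n$. Thus $W_0^{1,s'}(G)\hookrightarrow L^\infty(G)$,
and $L^1(G)\hookrightarrow W^{-1,s}(G)$. If we also take $s\le q$, then
$W^{-1,q}(G)\hookrightarrow W^{-1,s}(G)$. Theorem\,\ref{thmT}, applied with this exponent $s$ and
$P=P_G$, gives \eqref{rep} and statement\,4. The other assertions follow from
\eqref{bounds}, because $P_G$ is linear and does not depend on the exponent. \epf

\begin{rem}
1. If $\bF=\nabla\cdot\bA$, then $\|p_0(t)\|_{L^q(G)}\le c\|\bA(t)\|_{L^q(G)}$. For the
Navier-Stokes equations one takes $\bA=\bu\otimes\bu-\nu\nabla\bu$, and statement\,3
separates the convective from the viscous pressure.

2. On balls one may use the operator obtained from $P_{B_1}$ by translation and dilation.
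Then the constants in the estimates of $\|p_0(t)\|_{L^q}$ and $\|\nabla p_h(t)\|_{L^r}$ are
independent of the ball.
\end{rem}

\section{An application to the pressures defined by projections}

Pressure operators are not unique: by \eqref{P2}, any two of them differ by an operator with
harmonic values. It remains to check that the two choices made in \cite{W17} are covered by
Theorem\,\ref{thmT}.

\subsection{The Stokes pressure}

Let $G$ be a bounded $C^1$ domain and $1<q<+\infty$. By \cite{GSS}, for each
$\bbf\in W^{-1,q}(G)^n$ exactly one pair $(\bv,p)\in W_0^{1,q}(G)^n\times L^q_0(G)$ solves
\begin{equation}\label{stokes}
-\Delta\bv+\nabla p=\bbf,\qquad\nabla\cdot\bv=0,
\end{equation}
and $\|p\|_{L^q}\le c\|\bbf\|_{W^{-1,q}}$. Wolf's operator is $\cP_G\bbf=p$; by uniqueness
it does not depend on $q$. We do not reprove this result. It is presupposed by the statement
of \cite[Theorem\,6.3]{W17}, and it was not used in Theorem\,\ref{main}.

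\begin{cor}[{\cite[Theorem\,6.3]{W17}}]
For $C^1$ domains $G\Subset\Omega$, Theorem\,\ref{main} remains true with $\cP_G$ in place of
$P_G$, provided $W^{1,r}(G)$ in statement\,2 is replaced by $W^{1,r}(G')$ for any fixed open
$G'\Subset G$.\footnote{For $C^2$ domains, \cite[Corollary\,6.4]{W17} also records this bound
with $G'=G$, quoting it from the regularity theory of \eqref{stokes}. For $P_G$ it holds in
all bounded Lipschitz domains, by \eqref{bounds}.}
\end{cor}

\pf The divergence of \eqref{stokes} gives \eqref{P2}. If $\bbf$ annihilates $\Cdiv(G)^n$,
then $({\bf0},P_G\bbf)$ solves \eqref{stokes}, so $\cP_G\bbf=P_G\bbf$ and \eqref{P1}
holds. Hence the proof of statements\,1, 3 and 4 applies without change. For
$\bbf\in L^r(G)^n$ the function $\cP_G\bbf-P_G\bbf$ is harmonic, and its $L^r(G)$ norm is at
most $c\|\bbf\|_{L^r(G)}$. The interior estimate for harmonic functions and \eqref{bounds}
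give statement\,2 on $G'$. \epf

\subsection{$\nabla_q$-regular domains}

We recall the hypotheses of \cite[Theorem\,6.1]{W17}. Let $\Omega$ be a domain. Equip
$W_0^{1,2}(\Omega)^n$ with the scalar product $\int\nabla\bv:\nabla\bw\,dx$, adding
$\int\bv\cdot\bw\,dx$ if $\Omega$ is unbounded, and let $\bE_2$ be the orthogonal projection
with kernel $W^{1,2}_{0,\rm div}(\Omega)^n$. The domain is {\it $\nabla_q$-regular} if there
is a bounded projection $\bE$ in $W_0^{1,q'}(\Omega)^n$ which has the kernel
$W^{1,q'}_{0,\rm div}(\Omega)^n$ and agrees with $\bE_2$ on $\Cc(\Omega)^n$. A subdomain $U$
is {\it $q$-suitable} if every $p\in L^q_\loc(\Omega)$ with
$\nabla p\in W^{-1,q}(\Omega)^n$ lies in $L^q(U)$; taking $p=1$ shows that $U$ then has finite
measure. For $\bbf\in W^{-1,q}(\Omega)^n$, Wolf's pressure $p=\cP^{(U)}\bbf\in L^q_\loc(\Omega)$
is defined by
\begin{equation}\label{global}
\nabla p=\bE^*\bbf,\qquad\intl_Up\,dx=0.
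\end{equation}

\begin{cor}[{\cite[Theorem\,6.1]{W17}}]
If $\Omega$ is $\nabla_q$-regular and $U$ is $q$-suitable, then $\cP^{(U)}$ is well defined
and is a pressure operator. Consequently, Theorem\,\ref{thmT} holds with $G=\Omega$ and
$P=\cP^{(U)}$.
\end{cor}

\pf 1. The functional $\bE^*\bbf$ annihilates $\Cdiv(\Omega)^n\subset\ker\bE$. Exhaust $\Omega$ by an
increasing sequence of bounded smooth domains. By Theorem\,\ref{thmP}, $\bE^*\bbf$ has an $L^q$
potential on each of them. These potentials agree up to constants, so they can be glued to a
solution of \eqref{global}, which is unique. Both conditions in \eqref{global} are preserved when
$\bbf$ converges in $W^{-1,q}(\Omega)^n$ and $p$ converges in the Fr\'echet space
$L^q_\loc(\Omega)\cap L^q(U)$. By the closed graph theorem, $\cP^{(U)}$ is continuous.

2. If $\bbf$ annihilates $\Cdiv(\Omega)^n$, then it annihilates
$\ker\bE=\operatorname{im}(I-\bE)$. Thus $\bE^*\bbf=\bbf$, which gives \eqref{P1}. For
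$\phi\in\Cc(\Omega)$, integration by parts shows that $\nabla\phi$ is orthogonal to
$\Cdiv(\Omega)^n$ in $W_0^{1,2}(\Omega)^n$. Hence $\bE\nabla\phi=\bE_2\nabla\phi=\nabla\phi$.
Therefore $\nabla\cdot\bE^*\bbf=\nabla\cdot\bbf$ for every $\bbf$, which gives \eqref{P2}. \epf

The weak$^*$ continuity assumed in the second part of \cite[Theorem\,6.1]{W17} is the same as
the weak continuity in Theorem\,\ref{thmT}, since $W^{-1,q}(\Omega)^n$ is reflexive.

\end{document}
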